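# Sharp weighted Littlewood–Paley inequalities for arbitrary and lacunary intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubio de Francia's conjectured $L^2(w)$ inequality for $A_1$ weights was recently disproved. We prove a substitute endpoint inequality and derive two sharp results from it. First, for every $p>2$, the $L^p(w)$ norm of the square function for arbitrary intervals is linear in $[w]_{A_{p/2}}$. This settles the last of three problems of Garg, Roncal and Shrivastava. Second, for $n$ intervals the conjecture fails by at most a factor $\sqrt{\log\log n}$, and this power is optimal. We also find the sharp $A_p$ exponents, for all $1<p<\infty$, of the lacunary square function and of Marcinkiewicz multipliers, disproving two conjectures of Lerner.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, $m(D)f=(m\hat f)^\vee$ and $P_\omega=1_\omega(D)$. Throughout, $\Omega$ is a family of pairwise disjoint bounded intervals in $\mathbb R$. The rough and smooth Rubio de Francia square functions are
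$$T_\Omega f=\Big(\sum_{\omega\in\Omega}|P_\omega f|^2\Big)^{1/2},\qquad G_\Omega f=\Big(\sum_{\omega\in\Omega}\sup_m|m(D)f|^2\Big)^{1/2}.$$
The supremum is over $m\in C^2(\mathbb R)$ vanishing off $\omega$, with $|\omega|^k\|m^{(k)}\|_\infty\le1$ for $k=0,1,2$.

Weights are locally integrable and positive almost everywhere. We write $\langle w\rangle_I$ for the average over an interval $I$, and $M$ for the Hardy–Littlewood maximal operator. Put
$$[w,v]_{A_q}=\sup_I\langle w\rangle_I\langle v^{1-q'}\rangle_I^{q-1},\qquad [w]_{A_1}=\|Mw/w\|_\infty,\qquad [w]_{A_\infty}=\sup_I\frac1{w(I)}\int_IM(w1_I),$$
and $[w]_{A_q}=[w,w]_{A_q}$. Operator norms are computed on functions that also lie in $L^2(\mathbb R)$.

### Previous results

Rubio de Francia [R] proved that $T_\Omega$ is bounded on $L^p(w)$ for $p>2$ and $w\in A_{p/2}$. He conjectured the same for $p=2$ and $w\in A_1$, and Król [K1] proved the weak-type version. Garg, Roncal and Shrivastava [GRS] proved
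$$\|T_\Omega\|_{L^p(w)}\lesssim[w]_{A_{p/2}}^{\max(1,\frac1{p-2})},\tag{1.1}$$
which is sharp for $p\ge3$. They listed three open problems.

1. *Decide the conjecture.* Shakhmurov and Shahmurov [SS] and Król [K2] have disproved it. Flórez-Amatriain [F] deduced that $\int(T_\Omega f)^2w\lesssim\int|f|^2\mathcal Mw$ fails for every Orlicz maximal operator $\mathcal M$.
2. *Find the sharp weak $(2,2)$ bound.* Gonçalves and Lorist [GL] showed that it is linear in $[w]_{A_1}$.
3. *Decide whether (1.1) is sharp for $2<p<3$.* To our knowledge this has remained open. The exponent in (1.1) is optimal for the dominating sparse operators [BFP].

Di Plinio, Flórez-Amatriain, Parissis and Roncal [DFPR] obtained the exponent $\max(\frac12,\frac1{p-2})$ for $G_\Omega$. They also proved sharp weak $(p,p)$ bounds, a linear bound in the Walsh model, and the conjecture for even decreasing weights.

Next let $Sf=(\sum_k|P_{\{2^k\le|\xi|<2^{k+1}\}}f|^2)^{1/2}$ be the lacunary square function. Let $\alpha_p$ be the best exponent of $[w]_{A_p}$ in its $L^p(w)$ bound. Let $\beta_p$ be the best exponent valid for all Marcinkiewicz multipliers, that is, bounded symbols of uniformly bounded variation on the intervals $\pm[2^k,2^{k+1}]$. Lerner [L] proved
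$$\max\Big(1,\frac{3}{2(p-1)}\Big)\le\alpha_p\le\frac1{2(p-1)}+\max\Big(1,\frac1{p-1}\Big),\tag{1.2}$$
$$\frac32\max\Big(1,\frac1{p-1}\Big)\le\beta_p\le\frac{p'}2+\max\Big(1,\frac1{p-1}\Big).\tag{1.3}$$
These bounds determine $\alpha_p$ for $p\le2$, and $\beta_p$ for no $p$. He conjectured that both lower bounds are the true values.

### New results

Fix $0<\beta<1$. For an interval $Q$ put
$$\phi_Q(x)=\exp\big(-(\operatorname{dist}(x,Q)/|Q|)^\beta\big).$$
For locally integrable $g\ge0$ and $\lambda>0$, let $\mathcal Q_\lambda$ be the family of maximal dyadic intervals with $\langle g\rangle_Q>\lambda$. Define
$$\mathcal Ng(x)=\int_0^\infty\min\Big\{1,\sum_{Q\in\mathcal Q_\lambda}\phi_Q(x)\Big\}\,d\lambda .$$
If some dyadic interval with average above $\lambda$ lies in no maximal one, we call $\lambda$ *exceptional* and take the integrand to be $1$. This never happens for $g\in L^1$.

Replacing $\phi_Q$ by $1_Q$ would give the dyadic maximal function of $g\in L^1$. So $\mathcal N$ adds rapidly decaying tails to that function, and caps their sum at each level. In particular, $\mathcal Ng\le\|g\|_\infty$.

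**Theorem A (the endpoint inequality).** *For every $\Omega$, every weight $g$ and every $f\in L^2$,*
$$\int(G_\Omega f)^2g\le C_\beta\int|f|^2\,\mathcal Ng,\qquad\int(T_\Omega f)^2g\le C_\beta[g]_{A_\infty}\int|f|^2\,\mathcal Ng .$$

**Theorem B (sharp bounds for all $p>2$).** *Let $2<p<\infty$, let $w\in A_\infty$, and let $v$ be any weight. Then*
$$c_p[w,v]_{A_{p/2}}^{1/p}\le\sup_\Omega\|T_\Omega\|_{L^p(v)\to L^p(w)}\le C_p[w,v]_{A_{p/2}}^{1/p}[w]_{A_\infty}^{1-1/p},$$
$$\sup_\Omega\|G_\Omega\|_{L^p(v)\to L^p(w)}\le C_p[w,v]_{A_{p/2}}^{1/p}[w]_{A_\infty}^{1/2-1/p}.$$
*In particular,*
$$\|T_\Omega\|_{L^p(w)}\le C_p[w]_{A_{p/2}},\qquad\|G_\Omega\|_{L^p(w)}\le C_p[w]_{A_{p/2}}^{1/2},$$
*and both exponents are optimal for every $p>2$.*

Thus (1.1) is not sharp for any $2<p<3$. The strong norms obey the same bounds as the sharp weak norms of [DFPR]. Theorem B also characterizes the two-weight inequality when $w\in A_\infty$, with no hypothesis on $v$.

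To measure the failure of the conjecture, put
$$\mathfrak C(n,A)=\sup\{\|T_\Omega\|_{L^2(w)}:\ \#\Omega\le n,\ [w]_{A_1}\le A\}.$$
Interpolation from the weak-type inequality bounds this only by a power of $\log n$.

**Theorem C (the size of the failure).** *There are absolute constants $c,C>0$ such that, for $A\ge1$ and $n\ge16$,*
$$c\,(\log\log n)^{\frac12-\frac CA}\le\mathfrak C(n,A)\le C_A(\log\log n)^{\frac12-\frac cA}.$$

**Theorem D (lacunary intervals).** *For every $1<p<\infty$,*
$$\alpha_p=\frac1{2(p-1)}+\max\Big(1,\frac1{p-1}\Big),\qquad\beta_p=\frac{p'}2+\max\Big(1,\frac1{p-1}\Big).$$
*The single multiplier $m=\sum_{k\in\mathbb Z}1_{[4^k,\,2\cdot4^k)}$ requires the exponent $\beta_p$ for every $p$.*

In particular, the sharp $A_2$ bound for Marcinkiewicz multipliers is quadratic. The upper bounds in Theorem D are Lerner's, and we prove the matching lower bounds.

The main new step for Theorems A–C is Lemma 3.3. The lower bound in Theorem C is a quantitative version of the construction in [SS] and [K2]. We do not characterize the individual $A_1$ weights for which the conjectured inequality holds. Theorem A gives the sufficient condition $\mathcal Nw\lesssim w$.

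## 2. Standard tools

We use the following known facts.

**(F1)** [HP] If $1\le r\le1+c/[w]_{A_\infty}$, then $\langle w^r\rangle_I^{1/r}\le2\langle w\rangle_I$. Hence $w(E)\le2(|E|/|I|)^{c'/[w]_{A_\infty}}w(I)$ for $E\subset I$. Also $[w]_{A_\infty}\le C[w]_{A_q}$ for $q\ge1$.

**(F2)** [FS] For $1<t<\infty$, we have $\|M\|_{L^t(w)}\le Ct'[w]_{A_1}$.

**(F3)** (Dyadic Carleson embedding; see [HP].) Let $\mathcal S$ be a family of dyadic intervals with $\sum_{Q\in\mathcal S,\,Q\subset Q_0}w(Q)\le\Lambda w(Q_0)$ for every dyadic $Q_0$. Put $h_Q=w(Q)^{-1}\int_Qhw$. Then $\sum_{Q\in\mathcal S}h_Q^s\,w(Q)\le C_s\Lambda\int h^sw$ for $h\ge0$ and $s>1$.

**(F4)** [CR] If $|E|>0$ and $0<\alpha<1$, then $[(M1_E)^\alpha]_{A_1}\le C/(1-\alpha)$.

Let $\mathbb E_i$ denote averaging over dyadic intervals of length $2^{-i}$. Put $\Delta_i=\mathbb E_{i+1}-\mathbb E_i$ and $S^{\rm d}F=(\sum_i|\Delta_iF|^2)^{1/2}$. The next lemma is the vector-valued form of an inequality of Wilson [W].

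**Lemma 2.1.** *For $2\le p<\infty$ and $F\in L^2(\mathbb R;\mathbb C^d)$,*
$$\|F\|_{L^p(w)}\le C_p[w]_{A_\infty}^{1/2}\|S^{\rm d}F\|_{L^p(w)}.$$
*The constant is independent of $d$ and is bounded for $2\le p\le3$.*

*Proof.* Let $u$ be a real finite Haar sum, and put $u^*=\sup_i|\mathbb E_iu|$. Let $Q$ be a maximal dyadic interval with $|\langle u\rangle_Q|>\lambda$. For $0<\epsilon\le\frac12$, the Chang–Wilson–Wolff inequality [CWW] gives
$$|\{x\in Q:u^*>2\lambda,\ S^{\rm d}u\le\epsilon\lambda\}|\le Ce^{-c/\epsilon^2}|Q|.$$
Take $\epsilon=c_p[w]_{A_\infty}^{-1/2}$. By (F1), this set has $w$-measure at most $2^{-p-1}w(Q)$. Summing over $Q$ and integrating in $\lambda$ proves the lemma for $u$.

For a vector-valued finite Haar sum, apply this to random signed sums of its real coordinates and use the Khintchine–Kahane inequality. Fatou's lemma gives the general case. ∎

## 3. The endpoint inequality

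Constants in this section may depend on $\beta$. By monotone convergence we assume that $\Omega$ is finite.

### 3.1. Reduction to smooth pieces

We use Rubio de Francia's Whitney decomposition, together with Lemma 2.1. Similar uses of [CWW] appear in [L] and [DFPR].

Fix $1<\nu<1/\beta$. Choose a Gevrey cutoff $\eta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac13]$, vanishes on $[\frac23,\infty)$, and satisfies $\|\eta^{(n)}\|_\infty\le C^{n+1}n!^\nu$. Put $\theta(t)=\eta(t/3)-\eta(2t/3)$. Then $\theta$ is supported in $[\frac12,2]$, and $\sum_j\theta(2^{-j}t)=1$ for $t>0$.

For $\omega\in\Omega$ with endpoints $a<b$, put
$$m_{\omega,a,j}(\xi)=\eta\Big(\frac{\xi-a}{b-a}\Big)\theta\Big(\frac{\xi-a}{2^j}\Big),\qquad m_{\omega,b,j}(\xi)=\Big(1-\eta\Big(\frac{\xi-a}{b-a}\Big)\Big)\theta\Big(\frac{b-\xi}{2^j}\Big).$$
These functions sum to $1_{(a,b)}$ and vanish unless $2^j\le2|\omega|$. For each $n$ and $\xi$, at most four of the numbers $m^{(n)}_{\omega,e,j}(\xi)$ are nonzero. By Leibniz's rule,
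$$\|m_{\omega,e,j}^{(n)}\|_\infty\le C^{n+1}n!^\nu\,2^{-jn}.\tag{3.1}$$

Define vectors indexed by the pairs $(\omega,e)$, where $e$ is an endpoint of $\omega$:
$$F_j(x)=\big(\exp(-2\pi iex)\,m_{\omega,e,j}(D)f(x)\big)_{\omega,e}.$$
The spectrum of $F_j$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Finally, put
$$\kappa_j(x)=2^j(1+2^j|x|)^{-3/2},\qquad a_j=(\kappa_j*|F_j|^2)^{1/2},\qquad\mathcal Gf=\Big(\sum_ja_j^2\Big)^{1/2}.$$

**Lemma 3.1.** *We have $G_\Omega f\lesssim\mathcal Gf$ pointwise. For $p\ge2$, with $C_p$ as in Lemma 2.1,*
$$\|T_\Omega f\|_{L^p(w)}\lesssim C_p[w]_{A_\infty}^{1/2}\|\mathcal Gf\|_{L^p(w)}.$$

*Proof.* Let $m$ be one of the symbols allowed for $\omega$ in the definition of $G_\Omega$. Both $m$ and $m'$ vanish at an endpoint $e$. Multiply $m$ by a smooth bump at scale $2^j$ that equals $1$ on $\{|\xi-e|\le2^{j+1}\}$. For $k\le2$, the $k$-th derivative of the product is $O((2^j/|\omega|)^22^{-jk})$. Its kernel is therefore $O((2^j/|\omega|)^2\kappa_j)$. Hence
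$$|m(D)f|\lesssim\sum_e\sum_{2^j\le2|\omega|}(2^j/|\omega|)^2\,\kappa_j*|m_{\omega,e,j}(D)f|.$$
Cauchy–Schwarz and summation over $\omega$ give the first claim.

The series $F=\sum_jF_j$ converges in $L^2$, and $T_\Omega f\le\sqrt2|F|$. By Lemma 2.1, it remains to show that $S^{\rm d}F\lesssim\mathcal Gf$.

Because of its spectrum, $F_j$ satisfies $|F_j'|\lesssim2^ja_j$ and has a primitive bounded pointwise by $C2^{-j}a_j$. Also
$$a_j(z)\le(1+2^j|x-z|)^{3/4}a_j(x).$$
For $j\le i$, the derivative bound gives $|\Delta_iF_j|\lesssim2^{j-i}a_j$. For $j>i$, evaluating the primitive at the endpoints of the dyadic intervals gives $|\Delta_iF_j|\lesssim2^{i-j}2^{3(j-i)/4}a_j$. Thus $|\Delta_iF|\lesssim\sum_j2^{-|i-j|/4}a_j$, and Young's inequality finishes the proof. ∎

### 3.2. Orthogonality for slowly varying weights

**Lemma 3.2.** *Let $i\in\mathbb Z$. Suppose that $V\ge0$ satisfies $V(x)\le\exp(3(2^i|x-y|)^\beta)V(y)$ for all $x,y$. Then*
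$$\sum_{j\ge i}\int|F_j|^2V\lesssim\int|f|^2V.$$

*Proof.* By dilation, take $i=0$. Let $\mathbf m=(m_{\omega,e,j})_{\omega,e,\,j\ge0}$. By (3.1) and bounded overlap, the Euclidean norm of $\mathbf m^{(n)}(\xi)$ is at most $2C^{n+1}n!^\nu$. Put $I_k=[k,k+1)$. We claim that
$$\|1_{I_k}\mathbf m(D)1_{I_l}\|_{L^2\to L^2(\ell^2)}\lesssim\exp(-c|k-l|^{1/\nu}).\tag{3.2}$$

For bounded $|k-l|$ this follows from Plancherel's theorem. By symmetry, suppose that $d=k-l-1$ is large. For $x\in I_k$, $y\in I_l$ and $n\ge1$,
$$(x-y)^{-n}=\int_0^\infty\frac{t^{n-1}e^{-td}}{(n-1)!}\,e^{-t(x-k)}\,e^{-t(l+1-y)}\,dt.$$
The last two factors are bounded by $1$. Convolution with $z^n\check{\mathbf m}(z)$ has norm at most $\sup|\mathbf m^{(n)}|$. Hence the left side of (3.2) is at most
$$d^{-n}\sup|\mathbf m^{(n)}|\le2C(Cn^\nu/d)^n.$$
Taking $n=\lfloor(d/(3C))^{1/\nu}\rfloor$ proves (3.2).

The hypothesis on $V$ now gives
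$$\|1_{I_k}\mathbf m(D)f\|_{L^2(V)}\lesssim\sum_l\exp\Big(\tfrac32(|k-l|+1)^\beta-c|k-l|^{1/\nu}\Big)\|1_{I_l}f\|_{L^2(V)}.$$
Since $\beta<1/\nu$, Young's inequality applies. ∎

### 3.3. Capping the tails

The tails of intervals at different scales can pile up without bound. We therefore pass their sum through the bounded function $\Psi(t)=t/(1+t)$. This keeps the increment from one scale to the next nonnegative and slowly varying.

**Lemma 3.3.** *Let $\mathcal Q$ be any family of dyadic intervals. Put*
$$\Phi_j=\sum_{Q\in\mathcal Q,\ |Q|\ge2^{-j}}\phi_Q,\qquad\Phi=\sum_{Q\in\mathcal Q}\phi_Q.$$
*Then*
$$\sum_j\int|F_j|^2\,\Psi(\Phi_j)\lesssim\int|f|^2\min(1,\Phi).$$

*Proof.* By monotone convergence, assume that $\mathcal Q$ is finite. Put
$$V_i=\Psi(\Phi_i)-\Psi(\Phi_{i-1})=\frac{\Phi_i-\Phi_{i-1}}{(1+\Phi_i)(1+\Phi_{i-1})}\ge0.$$
If $|Q|\ge2^{-i}$, then $U=\phi_Q$ satisfies $U(x)\le\exp((2^i|x-y|)^\beta)U(y)$, because $t^\beta$ is subadditive. This property also holds for constants, and it is preserved by sums and reciprocals. Each of the three factors of $V_i$ therefore has it, so Lemma 3.2 applies to $V_i$. Consequently
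$$\sum_j\int|F_j|^2\Psi(\Phi_j)=\sum_i\sum_{j\ge i}\int|F_j|^2V_i\lesssim\sum_i\int|f|^2V_i=\int|f|^2\Psi(\Phi).$$
Since $\Psi(\Phi)\le\min(1,\Phi)$, the lemma follows. ∎

### 3.4. Proof of Theorem A

By Lemma 3.1, it suffices to prove that, for every locally integrable $g\ge0$,
$$\int(\mathcal Gf)^2g\lesssim\int|f|^2\,\mathcal Ng.\tag{3.3}$$
Put
$$g_j(x)=\sup\{\langle g\rangle_Q:\ Q\text{ dyadic},\ |Q|\ge2^{-j},\ \operatorname{dist}(x,Q)\le|Q|\}.$$
Splitting $\kappa_j$ into dyadic annuli shows that $\kappa_j*g\lesssim g_j$. Therefore
$$\int(\mathcal Gf)^2g\lesssim\int_0^\infty\sum_j\int_{\{g_j>\lambda\}}|F_j|^2\,dx\,d\lambda.$$

If $\lambda$ is exceptional, Plancherel's theorem bounds the inner sum by $C\|f\|_2^2$. Otherwise take $\mathcal Q=\mathcal Q_\lambda$ in Lemma 3.3. If $g_j(x)>\lambda$, some $Q\in\mathcal Q_\lambda$ has $|Q|\ge2^{-j}$ and $\operatorname{dist}(x,Q)\le|Q|$. Then $\phi_Q(x)\ge e^{-1}$, so $\Psi(\Phi_j(x))\ge\frac14$. Lemma 3.3 thus bounds the inner sum by $C\int|f|^2\min(1,\sum_{\mathcal Q_\lambda}\phi_Q)$. Integrating in $\lambda$ gives (3.3). ∎

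**Corollary 3.4.** *If $w\in A_1$ is even and nonincreasing on $(0,\infty)$, then*
$$\|G_\Omega\|_{L^2(w)}\lesssim[w]_{A_1}^{1/2},\qquad\|T_\Omega\|_{L^2(w)}\lesssim[w]_{A_1}.$$

The exponents obtained in [DFPR] were $1$ and $3/2$. Section 4.3 shows that ours are optimal.

*Proof.* Fix $x\neq0$, put $\mu=\langle w\rangle_{[0,|x|]}$, and let $\lambda\ge2\mu$. By monotonicity, every dyadic interval with average above $\lambda$ lies in $[-r,r]$, where $r=\mu|x|/\lambda\le|x|/2$. Hence
$$\sum_{Q\in\mathcal Q_\lambda}\phi_Q(x)\lesssim\sum_{Q\in\mathcal Q_\lambda}(|Q|/|x|)^2\lesssim(\mu/\lambda)^2.$$
So $\mathcal Nw(x)\lesssim\mu\le Mw(x)$, and Theorem A applies. ∎

## 4. Proof of Theorem B

Fix $\beta=\frac12$. Put $q=p/2$, $s=q'$, $\sigma=v^{1-s}$ and $\Gamma=[w,v]_{A_q}$. Constants may depend on $p$.

### 4.1. Upper bounds

Assume $\Gamma<\infty$. Let $h\ge0$ be bounded with compact support, and put $g=hw$. We prove
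$$\int(\mathcal Ng)^s\sigma\lesssim\Gamma^{s-1}[w]_{A_\infty}\int h^sw.\tag{4.1}$$

If $0\le k(\lambda)\le1$, then $\int_0^\lambda k\le\lambda$, so $(\int_0^\infty k)^s\le s\int_0^\infty\lambda^{s-1}k(\lambda)\,d\lambda$. This is where the cap in $\mathcal N$ is used. It gives
$$(\mathcal Ng)^s\le s\int_0^\infty\lambda^s\sum_{Q\in\mathcal Q_\lambda}\phi_Q\,\frac{d\lambda}\lambda .\tag{4.2}$$

Since $\langle w\rangle_{2^lQ}\ge2^{-l}\langle w\rangle_Q$, the definition of $\Gamma$ yields
$$\sigma(2^lQ)\le2^{ls}\,\Gamma^{s-1}|Q|\langle w\rangle_Q^{1-s}.$$
As $\phi_Q$ decays faster than any power, $\int\phi_Q\sigma\lesssim\Gamma^{s-1}|Q|\langle w\rangle_Q^{1-s}$. For $Q\in\mathcal Q_\lambda$ we have $\lambda<h_Q\langle w\rangle_Q$, in the notation of (F3). Therefore (4.2) gives
$$\int(\mathcal Ng)^s\sigma\lesssim\Gamma^{s-1}\int_1^4\sum_{k\in\mathbb Z}\ \sum_{Q\in\mathcal Q_{4^kt}}h_Q^s\,w(Q)\,\frac{dt}t .$$

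We finish as in the estimate for the maximal operator in [HP]. Fix $t$ and put $\mathcal S=\bigcup_k\mathcal Q_{4^kt}$. An interval $Q\in\mathcal Q_\lambda$ satisfies $\lambda<\langle g\rangle_Q\le2\lambda$. So it occurs for only one $k$, and the set $E_Q=Q\setminus\bigcup\mathcal Q_{4\lambda}$ has measure at least $|Q|/2$. The sets $E_Q$, $Q\in\mathcal S$, are disjoint. Hence
$$\sum_{Q\in\mathcal S,\,Q\subset Q_0}w(Q)\le2\int_{Q_0}M(w1_{Q_0})\le2[w]_{A_\infty}w(Q_0).$$
Now (F3) proves (4.1).

By (3.3), Hölder's inequality and (4.1),
$$\int(\mathcal Gf)^2hw\lesssim\|f\|_{L^p(v)}^2\|\mathcal Ng\|_{L^s(\sigma)}\lesssim\Gamma^{1/q}[w]_{A_\infty}^{1/s}\|f\|_{L^p(v)}^2\|h\|_{L^s(w)}.$$
Taking the supremum over $h$ gives
$$\|\mathcal Gf\|_{L^p(w)}\lesssim\Gamma^{1/p}[w]_{A_\infty}^{1/2-1/p}\|f\|_{L^p(v)}.$$
Lemma 3.1 and (F1) give all the upper bounds.

### 4.2. Necessity of the two-weight condition

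Given an interval $I$, put $\delta=1/(2|I|)$ and $\Omega=\{[n\delta,(n+1)\delta)\}_{n\in\mathbb Z}$. If $f$ is supported in $I$ and $x\in I$, Parseval's identity gives
$$T_\Omega f(x)^2=\frac1\delta\int_I|f(y)|^2\,\frac{\sin^2\pi\delta(x-y)}{\pi^2(x-y)^2}\,dy\ge\frac2{\pi^2}\langle|f|^2\rangle_I.$$
Take $|f|^2=\psi=\min(\sigma,k)1_I$. Then $\psi^qv\le\psi$, so $\langle w\rangle_I\langle\psi\rangle_I^{q-1}\lesssim\|T_\Omega\|^p_{L^p(v)\to L^p(w)}$. Let $k\to\infty$.

### 4.3. Optimality of the exponents

The following examples work for all $p\ge2$. For an integer $A\ge2$, put
$$\rho(x)=(1+|x|)^{-1+1/A},\qquad w=\rho+A1_{[-1,1]}.$$
Then $M\rho\lesssim A\rho$ and $[w]_{A_1}\lesssim A$. If $|f|\le1_{[2,2^{A+1}]}$, then $\|f\|^p_{L^p(w)}\lesssim A$, while $w\ge A$ on $[0,1]$.

Write $P_\pm$ for the projections onto positive and negative frequencies. Off the support of $f$,
$$iP_+f(x)=\frac1{2\pi}\int\frac{f(y)}{y-x}\,dy.\tag{4.3}$$
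For $f=1_{[2,2^{A+1}]}$, this is at least $cA$ on $[0,1]$. Since $P_{(0,R)}f\to P_+f$ in $L^2$, we get $\sup_\Omega\|T_\Omega\|_{L^p(w)}\gtrsim A$.

For $G_\Omega$, take $f=\sum_{j=1}^Ae^{2\pi i\xi_jx}1_{[2^j,2^{j+1})}$. Let $\omega_j$ have centre $\xi_j$ and length $2^{-j}/10$, and let $m_j$ be a fixed nonnegative bump rescaled to $\omega_j$. On $[0,1]$, the $j$-th summand of $f$ contributes at least $c>0$ in modulus to $m_j(D)f$. The other contributions tend to zero uniformly as the $\xi_j$ move apart. Thus $G_\Omega f\gtrsim\sqrt A$ on $[0,1]$, and $\|G_\Omega\|_{L^p(w)}\gtrsim\sqrt A$. ∎

## 5. Proof of Theorem C

### 5.1. The upper bound

Let $[w]_{A_1}\le A$. Constants in this subsection may depend on $A$. Choose $\epsilon=c/A\le\frac1{10}$ so that (F1) holds with exponent $1/(1-3\epsilon)$. Take $\beta=1-\epsilon$.

**Proposition 5.1.** *If $p>2$ and $s=p/(p-2)\ge2/\epsilon$, then for every $\Omega$,*
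$$\|T_\Omega\|_{L^p(w)}\lesssim(\log s)^{(1-\epsilon)/2}.$$

*Proof.* Put $q=p/2$, so that $s=q'$. Let $g=hw$, where $h\ge0$ is bounded and compactly supported, with $\|h\|_{L^s(w)}=1$. Put
$$\psi=|f|^2,\qquad\tilde h=(M(h^{1/\epsilon}))^\epsilon,\qquad R=(2\log s)^{1/\beta}.$$
By (F2), $\|\tilde h\|_{L^s(w)}\lesssim1$ and $\|M\psi\|_{L^q(w)}\lesssim s\|\psi\|_{L^q(w)}$.

Let $1/r=1-2\epsilon$. Hölder's inequality and (F1) show that, for almost every $x$ and every interval $I\ni x$,
$$\langle g^r\rangle_I^{1/r}\le2A\,w(x)\tilde h(x).$$
Hence $Mg\lesssim w\tilde h$. Also, if $\operatorname{dist}(x,Q)\le R|Q|$, then $\langle g\rangle_Q\lesssim R^{1-2\epsilon}w(x)\tilde h(x)$. If instead $\operatorname{dist}(x,Q)>R|Q|$, then $\phi_Q(x)\le s^{-1}\phi_Q(x)^{1/2}$. Therefore
$$\mathcal Ng\lesssim R^{1-2\epsilon}w\tilde h+\frac1s\int_0^\infty\sum_{Q\in\mathcal Q_\lambda}\phi_Q^{1/2}\,d\lambda.$$

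We have $\int\phi_Q^{1/2}\psi\lesssim\int_QM\psi$. The intervals in $\mathcal Q_\lambda$ are disjoint and lie in $\{Mg>\lambda\}$. Thus
$$\int\psi\,\mathcal Ng\lesssim R^{1-2\epsilon}\int\psi\tilde hw+\frac1s\int M\psi\,Mg\lesssim R^{1-2\epsilon}\|\psi\|_{L^q(w)}.$$
Since $1-2\epsilon\le(1-\epsilon)^2$, we have $R^{1-2\epsilon}\lesssim(\log s)^{1-\epsilon}$. Now apply (3.3), duality and Lemma 3.1, noting that $p\le3$. ∎

Suppose $\#\Omega\le n$. Each $P_\omega$ is a linear combination of two modulated Hilbert transforms, so $\|T_\Omega\|_{L^{3/2}(w)}\lesssim n$. Take $s=\max(2/\epsilon,\log n)$ in Proposition 5.1, and interpolate the linear operator $f\mapsto(P_\omega f)_\omega$ between $L^{3/2}(w)$ and $L^p(w)$. The equation $\frac12=\frac{1-\vartheta}p+\frac{2\vartheta}3$ gives $\vartheta\le3/s$, so $n^\vartheta\le e^3$. Hence
$$\|T_\Omega\|_{L^2(w)}\lesssim(\log\log n)^{(1-\epsilon)/2}.$$

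### 5.2. A two-scale lemma

Let $\mathbb T=\mathbb R/\mathbb Z$. Fejér's lemma states that, for $h\in L^1(\mathbb R)$ and $b\in L^\infty(\mathbb T)$,
$$\int h(x)b(Kx)\,dx\longrightarrow\int h\int_{\mathbb T}b\qquad(K\to\infty).\tag{5.1}$$

**Lemma 5.2.** *Let $X\in L^2(\mathbb R)$ and $\varphi\in L^\infty(\mathbb T)$. Let $m_K$ be uniformly bounded symbols. Suppose that, for each $d\in\mathbb Z$, we have $m_K(dK+\xi)\to m^{[d]}(\xi)$ almost everywhere as $K\to\infty$ along a sequence. If $\hat\varphi(d)m^{[d]}=0$ for all but finitely many $d$, then*
$$m_K(D)\big[X\varphi(K\cdot)\big]-\sum_d\hat\varphi(d)e^{2\pi idKx}\,m^{[d]}(D)X\longrightarrow0\quad\text{in }L^2.$$

*Proof.* For a trigonometric polynomial $\varphi$, use Plancherel's theorem and dominated convergence. In general, replace $\varphi$ by a long Fourier partial sum $\tilde\varphi$. By (5.1), the limiting error is $O(\|X\|_2\|\varphi-\tilde\varphi\|_{L^2(\mathbb T)})$. ∎

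### 5.3. The lower bound

We follow the amplification scheme of [SS] and [K2], with the spatial geometry of [SS], and count the intervals. The exponential cost of one step was also identified in [SS].

**One step.** Let $L\ge2$ be an integer. Trigonometric polynomials $P$ of degree at most $L$ satisfy Turán's inequality
$$\|P\|_{L^2(\mathbb T)}\le e^{CL}\|P\|_{L^2([0,1/4])}.$$
It follows from Lagrange interpolation at the points $t+k/(16L+8)$, $0\le k\le2L$, averaged over $t\in[0,\frac18]$.

Let $\Pi$ be the orthogonal projection onto these polynomials. On that space, the operator $\Lambda P=\Pi(1_{[0,1/4]}P)$ satisfies $\Lambda\ge e^{-2CL}$. Choose $P$ so that $\Lambda P$ is a multiple of the Dirichlet kernel of degree $L$ centred at $\frac58$, and so that $\varphi=1_{[0,1/4]}P$ has norm $1$ in $L^2(\mathbb T)$. Put $\varphi_0=\Pi\varphi$ and $\gamma=\|\varphi_0\|_2^2$. Then
$$\gamma=\|\Lambda P\|_2^2\ge e^{-2CL}\langle\Lambda P,P\rangle=e^{-2CL}.$$

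Let $V\subset(\frac12,\frac34)$ be the interval of length $1/(2L+1)$ centred at $\frac58$. The formula for the Dirichlet kernel gives $\int_V|\varphi_0|^2\ge4\gamma/\pi^2>0.4\gamma$.

The total variation of $\varphi$ is at most $e^{C'L}$, so $|\hat\varphi(d)|\le e^{C'L}/|d|$. Hence there is an integer $L<D_0\le e^{C''L}$ with
$$\sum_{L<|d|\le D_0}|\hat\varphi(d)|^2\ge1-2\gamma.$$

**Iteration.** Start with $f_0=1_{[0,1]}$, $Y_0=[0,1]$, $E_0=\emptyset$, $\Omega_0=\emptyset$ and $K_0=1$. For a large multiple $K=K_k$ of $4K_{k-1}$, define
$$f_k=f_{k-1}\,\varphi(K\cdot),\qquad Y_k=\{x\in Y_{k-1}:Kx\in[0,\tfrac14]+\mathbb Z\},$$
$$E_k=E_{k-1}\cup\{x\in Y_{k-1}:Kx\in V+\mathbb Z\},$$
$$\Omega_k=\big\{\big(-(L+\tfrac12)K,(L+\tfrac12)K\big)\big\}\cup\{dK+\omega:\ L<|d|\le D_0,\ \omega\in\Omega_{k-1}\}.$$
The function $f_k$ vanishes off $Y_k$. For large $K$, the intervals in $\Omega_k$ are disjoint.

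By Lemma 5.2, up to errors that tend to zero in $L^2$, the projection of $f_k$ onto the central interval is $f_{k-1}\varphi_0(K\cdot)$. Its projection onto $dK+\omega$ is $\hat\varphi(d)e^{2\pi idKx}P_\omega f_{k-1}$.

Put $H_k=\int_{E_k}(T_{\Omega_k}f_k)^2$. By (5.1), $\|f_k\|_2\to\|f_{k-1}\|_2$ and
$$\liminf_{K\to\infty}H_k\ge0.4\gamma\|f_{k-1}\|_2^2+(1-2\gamma)H_{k-1}.$$
So we can choose the $K_k$ successively such that
$$0.9<\|f_k\|_2^2<1.1,\qquad H_k\ge\gamma/3+(1-2\gamma)H_{k-1}.$$
As long as $H_{k-1}\le\frac1{12}$, each step increases $H_k$ by at least $\gamma/6$. Thus $H_N>\frac1{12}$ for some $N\le1+1/\gamma$. For this $N$,
$$\#\Omega_N\le(2D_0+1)^N\le\exp\exp(CL),$$
with a new absolute constant $C$.

**The weight.** Up to finitely many points, $Y_{k-1}$ is a union of cells $[i/K_k,(i+1)/K_k]$. In each cell take its open third quarter $J$. These intervals lie in $Y_{k-1}\setminus Y_k$, so they are pairwise disjoint over all $k\le N$. They cover $E_N$, and they satisfy
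$$\operatorname{dist}(J,Y_N)\ge|J|,\qquad|E_N\cap J|=4|V||J|.$$
If an interval $I$ meets both $Y_N$ and $J$, then $J\subset3I$. Hence $M1_{E_N}\le12|V|\le6/L$ on $Y_N$.

Let $C_1$ be the constant in (F4), and suppose $A>C_1$. Put $\alpha=1-C_1/A$ and $w=(M1_{E_N})^\alpha$. Then $[w]_{A_1}\le A$. Moreover, $w=1$ almost everywhere on $E_N$, and $w\le(6/L)^\alpha$ on $Y_N$. Testing on $f_N$ gives
$$\|T_{\Omega_N}\|_{L^2(w)}^2\ge cL^\alpha.$$
For large $n$, take $L=\lfloor c\log\log n\rfloor$. For bounded $n$, or for $A\le C_1$, the lower bound follows from $\mathfrak C(n,A)\ge1$. ∎

## 6. Proof of Theorem D

By (1.2) and (1.3), only the lower bounds need proof. We combine two losses. The Hilbert transform loses a factor $A$ over $A$ spatial scales, and lacunary Fourier coefficients lose a factor $\sqrt B$. These losses multiply in the operator norm. We arrange that their costs $A$ and $B^{p-1}$ in the $A_p$ characteristic occur on different intervals.

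Assume first that $p\ge2$. Constants may depend on $p$. Let $A\ge2$ be an integer and put $B=\lceil A^{1/(p-1)}\rceil$, so that $2\le B\le A$.

### 6.1. Periodic building blocks

For $b\in\{A,B\}$, consider the Riesz product
$$\varphi_b(t)=\prod_{k=1}^A\Big(1+\sqrt{b/A}\,\cos2\pi4^kt\Big).$$
It is nonnegative, has mean $1$, and satisfies $\int_{\mathbb T}\varphi_b^2=(1+\frac b{2A})^A\le e^{b/2}$. Its positive frequencies lie in the intervals $(\frac234^k,\frac434^k)$. For $l\ge0$ we therefore have
$$\hat\varphi_b(2^l)=\begin{cases}\frac12\sqrt{b/A},&l=2,4,\dots,2A,\\0,&\text{otherwise.}\end{cases}\tag{6.1}$$

Put $r=1+1/b$. Jensen's inequality for the probability measure $\varphi_b\,dt$ gives $\int\varphi_b^r\le(\int\varphi_b^2)^{1/b}\le2$. On periodic functions, $M$ has $L^r(\mathbb T)$ norm at most $C_0b$. Following Rubio de Francia's iteration, put
$$u_b=1+\sum_{n\ge0}(2C_0b)^{-n}M^n\varphi_b.$$
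Then
$$1+\varphi_b\le u_b,\qquad Mu_b\le2C_0b\,u_b,\qquad\int_{\mathbb T}u_b\le5.\tag{6.2}$$

By the weak $(1,1)$ inequality, $M(u_A+u_B)\le C$ at some point. Translate all four functions so that this point is $0$. This changes neither $|\hat\varphi_b(d)|$ nor $\hat\varphi_B(d)\overline{\hat\varphi_A(d)}$. For every positive integer $K$, we now have
$$\langle u_b(K\cdot)\rangle_I\le C\quad\text{whenever $I$ has an integer endpoint.}\tag{6.3}$$

### 6.2. The weight

Put $J_j=[B2^j,(B+1)2^j]$ and $J=\bigcup_{j=1}^AJ_j$. Let
$$X=B1_J,\qquad Z=A1_{[0,1]},\qquad\rho(x)=(1+|x|)^{-1+1/A}.$$
For $K$ a power of $4$, define
$$w_1=\rho+Z\,u_A(K\cdot),\qquad w_2=1+X\,u_B(K\cdot),\qquad w=w_1w_2^{1-p}.$$

**Lemma 6.1.** *We have $[w]_{A_p}\lesssim A$, uniformly in $K$.*

*Proof.* We first check that $[w_2]_{A_1}\lesssim B$. At points of $J$, the bound $Mw_2\lesssim Bw_2$ follows from (6.2). If an interval contains a point outside $J$, each of its nonempty intersections with a $J_j$ has an integer endpoint. So (6.3) gives $Mw_2\lesssim B$ off $J$.

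In the same way, $M(Zu_A(K\cdot))\lesssim Aw_1$ on $[0,1]$, and $M(Zu_A(K\cdot))\lesssim A/(1+|x|)\le A\rho$ elsewhere. Since $M\rho\lesssim A\rho$, we get $[w_1]_{A_1}\lesssim A$.

For every interval $I$, with essential infima,
$$\langle w\rangle_I\langle w^{1-p'}\rangle_I^{p-1}\le\frac{\langle w_1\rangle_I}{\inf_Iw_1}\Big(\frac{\langle w_2\rangle_I}{\inf_Iw_2}\Big)^{p-1}.$$
We show that one of the two ratios is always bounded. If $I$ misses $J$, the second ratio is $1$. Otherwise, let $j$ be the largest index with $I\cap J_j\ne\emptyset$.

* If $|I|\ge B2^j/4$, then $\int_Iw_2\le|I|+5B\sum_{i\le j}2^i\lesssim|I|$. So the second ratio is bounded.
* If $|I|<B2^j/4$, then $I\subset[\frac34B2^j,2B2^j]$. There $w_1=\rho$ is comparable to a constant, so the first ratio is bounded.

Hence $[w]_{A_p}\lesssim\max(A,B^{p-1})\lesssim A$. ∎

### 6.3. Test functions

Put
$$f=X\varphi_B(K\cdot),\qquad g=Z\,\big(\varphi_A(K\cdot)-1\big).$$
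By (6.2), $0\le f\le w_2$, and $|g|\le w$. On $J_j$ we have $w_1=\rho\le4/(B2^j)$. Therefore
$$\int f^pw\le\int f\rho\le4A,\qquad\int|g|^{p'}w^{1-p'}\le\int|g|\le2A.\tag{6.4}$$
By (4.3),
$$iP_+X\ge A/(3\pi)\quad\text{on }[0,1].\tag{6.5}$$

**The square function.** Fix $1\le k\le A$, and apply Lemma 5.2 to the annulus $4^kK\le|\xi|<2\cdot4^kK$. The terms with $4^k<|d|<2\cdot4^k$ vanish on $[0,1]$, because $X$ does. The terms with $|d|=2\cdot4^k$ vanish by (6.1). So on $[0,1]$ the projection of $f$ equals
$$\hat\varphi_B(4^k)e^{2\pi i4^kKx}P_+X+\hat\varphi_B(-4^k)e^{-2\pi i4^kKx}P_-X,$$
up to an error that tends to zero in $L^2$. The two terms are asymptotically orthogonal in $L^2([0,1])$, by the Riemann–Lebesgue lemma. Summing over $k$ and using (6.1) and (6.5), we obtain
$$\liminf_{K\to\infty}\int_0^1(Sf)^2\gtrsim BA^2.$$
Since $p\ge2$ and $w\ge A$ on $[0,1]$, this gives $\|Sf\|_{L^p(w)}\gtrsim A^{1+1/p}\sqrt B$ for large $K$. By (6.4),
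$$\|S\|_{L^p(w)}\gtrsim A\sqrt B\ge A^{1+\frac1{2(p-1)}}.$$
Letting $A\to\infty$ and using Lemma 6.1 proves the lower bound for $\alpha_p$ when $p\ge2$. For $p<2$, the two bounds in (1.2) already coincide.

**The multiplier.** Let $m=\sum_k1_{[4^k,\,2\cdot4^k)}$. Then $m(dK+\xi)=m(d+\xi/K)$. So Lemma 5.2 applies with $m^{[0]}=m$ and
$$m^{[d]}(D)=m(d+)P_++m(d-)P_-\qquad(d\ne0).$$
We have $\langle X,Z\rangle=0$, and $\varphi_A-1$ has mean zero. The Riemann–Lebesgue lemma therefore gives
$$\lim_{K\to\infty}\langle m(D)f,g\rangle=\langle P_+X,Z\rangle\sum_{d\ne0}\big(m(d+)-m(d-)\big)\hat\varphi_B(d)\overline{\hat\varphi_A(d)}.$$
The symbol jumps only at powers of $2$, and its jump at $4^k$ is $1$. By (6.1), the sum equals $\frac14\sqrt{AB}$. By (6.5), $|\langle P_+X,Z\rangle|\gtrsim A^2$. Dividing by the norms in (6.4), we get for large $K$
$$\|m(D)\|_{L^p(w)}\gtrsim A^{3/2}B^{1/2}\ge A^{1+p'/2}.$$
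This proves the lower bound for $\beta_p$ when $p\ge2$.

Finally, let $p<2$. Since $m(D)$ is self-adjoint, its norms on $L^p(w)$ and $L^{p'}(w^{1-p'})$ are equal. Also $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. The result for $p'$ therefore gives
$$\beta_p\ge\frac{1+p/2}{p-1}=\frac{p'}2+\frac1{p-1}.$$
This completes the proof of Theorem D. ∎
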